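\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[The five smallest canonical volumes]{The five smallest canonical
volumes of 3-folds of general type with $\chi\leq 0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{question}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We show that the canonical volume of a 3-fold of general type with
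$\chi(\OO)\leq 0$ is $\frac1{30}$, $\frac1{20}$, $\frac1{14}$,
$\frac1{12}$, $\frac1{10}$, or at least $\frac19$. Exactly six baskets
occur below $\frac19$, and for four of them we determine all canonical
models.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $V$ be a nonsingular complex projective 3-fold of general type, and
let $X$ be a minimal model of $V$ with $\bQ$-factorial terminal
singularities. The canonical volume $\Vol(V)=K^3:=K_X^3$ is a positive
rational number. Once its minimum over a class of 3-folds is known, one
would like to know which values come next and which 3-folds attain them.
We study this problem for the class $\chi(\OO_V)\leq0$.

The closest earlier results are the following.
\begin{itemize}
\item J. A. Chen and M. Chen \cite{CC} proved the sharp bound
$\Vol(V)\geq\frac1{30}$ for $\chi(\OO_V)\leq0$ and found the basket in
the case of equality. They list four numerical possibilities with
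$P_5\leq4$, and obtain $\Vol(V)\geq\frac1{25}$ in all other cases.
\item Bie, Du and Yu \cite{BDY} extended the bound $\frac1{30}$ to all
$V$ with $p_g(V)>0$. They showed that equality forces the canonical model
to be a hypersurface $X_{28}\subset\bP(1,3,4,5,14)$.
\item One has $\Vol(V)\geq\frac13$ if $p_g(V)\geq2$, by M. Chen
\cite{MC}, and $\Vol(V)\geq\frac38$ if $q(V)>0$, by Z. Jiang
\cite[Theorem 1.5]{Jiang}.
\end{itemize}

We treat the whole range $\Vol(V)<\frac19$. As usual, a member
$\frac1r(1,-1,b)$ of Reid's basket, with $0<b\leq\frac r2$, is written
$(b,r)$.

\begin{thm}\label{main}
Let $V$ be a nonsingular projective 3-fold of general type with
$\chi(\OO_V)\leq0$ and $\Vol(V)<\frac19$. Then:
\begin{itemize}
\item[(i)] $\Vol(V)\in\{\frac1{30},\frac1{20},\frac1{14},\frac1{12},
\frac1{10}\}$.
\item[(ii)] $p_g(V)=1$ and $q(V)=\chi(\OO_V)=0$. The basket and all the
plurigenera of $V$ are those of one of the six models in the table below.
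\item[(iii)] In cases $1$, $2$, $5$ and $6$, the canonical model of $V$
is a weighted complete intersection with the indicated degrees and
weights.
\end{itemize}
\end{thm}

{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|l}
 &K^3&P_2&\text{basket}&\text{model}\\ \hline
1&1/30&1&(1,2),(1,3),(1,5)&X_{28}\subset\bP(1,3,4,5,14)\\
2&1/20&1&(1,4),(2,5)&X_{21}\subset\bP(1,3,4,5,7)\\
3&1/14&1&(1,2),(2,7)&X_{12,15}\subset\bP(1,3,4,5,6,7)\\
4&1/12&1&(1,2),(1,3),(1,4)&X_{\rm Pf}\subset\bP(1,3,4,5,6,7,8)\\
5&1/12&2&5\times(1,2),(1,3),(1,4)&X_{22}\subset\bP(1,2,3,4,11)\\
6&1/10&2&3\times(1,2),2\times(2,5)&X_{6,20}\subset\bP(1,2,3,4,5,10)
\end{array}
\]}

Case 1 is the one described in \cite{CC,BDY}. Known examples show that no
line of the table can be removed, so the numbers in (i) are exactly the
five smallest volumes.

\begin{exmp}\label{ex}
The general complete intersections in lines 1, 2, 3, 5 and 6 are terminal
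with $K=\OO(1)$; see Iano-Fletcher \cite[\S15]{IF}. The 3-fold
$X_{\rm Pf}$ is cut out by the Pfaffians, of degrees $12,13,14,15,16$, of
a general skew $5\times5$ matrix. It is one of the families of Brown,
Kasprzyk and Zhu \cite[Theorem 1.1]{BKZ}.
\end{exmp}

In Section 2 we bound $K^3$ by the degrees of subrings of the canonical
ring. This settles the case $P_2\geq2$ in Section 3. When $P_2=1$, the
main obstacle is the infinite series of baskets $\{2\times(1,2),(1,r)\}$,
for which Riemann--Roch gives $K^3=\frac1r$. In Section 4 we prove that
$r\leq9$. The idea is that the base curves of $|3K|$ must pass through the
point of index $r$ with large multiplicity, while the Gorenstein property
of the canonical ring bounds that multiplicity. Section 5 completes the
proof.

\section{\bf Bounding $K^3$ via subrings}

\begin{setup}{\bf Set up.}
Let $R=\bigoplus R_n$ be the canonical ring and
$\psi:X\to Z=\Proj R$ the canonical model. We write $K$ for both $K_X$ and
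$K_Z$. Assume $p_g>0$ and fix $0\neq x\in R_1$. Let $\pi:W\to X$ be a
sufficiently high resolution, and put $Q=\pi^*\dv(x)$.

For a finitely generated graded algebra $B$ of dimension $k+1$, set
\[
\deg B=\lim_{\tau\to1}(1-\tau)^{k+1}\sum_n(\dim B_n)\tau^n .
\]
A {\it subring} will mean a finitely generated graded subalgebra
$B\subset R$ containing $x$. If $k=3$, let $e(B)$ be the degree of
$W\to\Proj B$. If $k=2$, let $\xi(B)=Q\cdot C$, where $C$ is a component
of a general fiber of $W\to\Proj B$. Adjoining algebraic elements to $B$
does not change $\xi(B)$.

A polynomial subring $A$ with generators of degrees $1,a_1,\dots,a_k$ has
$\deg A=1/\prod a_i$. If $f\in R_n\setminus A$ is algebraic over $A$, then
$A[f]$ is defined by one irreducible relation. Its degree $d$ satisfies
\begin{equation}\label{hyp}
d\geq n+1,\qquad \deg A[f]=\frac dn\deg A .
\end{equation}
\end{setup}

Degrees of subrings are also used in \cite[\S2.4]{BDY} and \cite{Yu},
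where the inequality in (i) below appears.

\begin{lem}\label{sub}
Let $B$ be a subring of dimension $k+1$.
\begin{itemize}
\item[(i)] If $k=3$, then $K^3\geq e(B)\deg B$, and equality implies that
$R$ is finite over $B$.
\item[(ii)] If $k=2$, then $K^3\geq\xi(B)\deg B$.
\item[(iii)] Let $k=3$. If $B$ is a polynomial ring, then $e(B)\geq2$.
Suppose instead that $B$ has generators of degrees $1,a_1,\dots,a_4$, with
$\gcd(a_1,\dots,a_4)=1$, and one relation of degree $d$. If $e(B)=1$, then
$d\geq2+\sum a_i$.
\end{itemize}
\end{lem}

\begin{proof}
For sufficiently divisible $n$, write $nQ\sim M+N$, where $M$ is the free
moving part of the system given by $B_n$ and $N\geq0$. Since $Q$ and $M$
are nef, $K^3\geq Q^{3-k}\cdot(M/n)^k$. This gives both inequalities.
Equality in (i) means that $nQ-N$ has the same volume as the nef and big
divisor $nQ$. Then $N=0$ by \cite[Theorem A]{FKL}. So $B_n$ has no base
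point on $Z$, and $R$ is finite over $B$.

The first part of (iii) holds because $V$ is not rational. In the second
part, $Y=\Proj B$ is a prime divisor in a well-formed weighted projective
space $\bP$. On its normalization, $K_{Y^\nu}+\Delta=(K_\bP+Y)|_{Y^\nu}$
with $\Delta\geq0$. As $Y$ is birational to $V$, the degree $d-1-\sum a_i$
of $K_\bP+Y$ is positive.
\end{proof}

\begin{lem}[{\cite[Proposition 2.3]{BDY}}]\label{polar}
Let $B$ be a normal subring, and let $f\in R_n$ lie in the fraction field
of $B$. If $f$ has poles of order $m_i$ along the height one primes
$\fp_i$, then
\[
\deg B[f]\geq\deg B+\frac1n\sum m_i\deg(B/\fp_i).
\]
\end{lem}

\begin{proof}
We recall the argument. Let $N$ be a graded vector space complement of
$\bigcap\fp_i^{(m_i)}$ in $B$. If $0\neq c\in N$ and $l\geq1$, then $cf^l$
has a pole of order $>(l-1)m_i$ along some $\fp_i$. Hence the sum
$B+fN+f^2N+\cdots$ is direct. Now compare Hilbert series.
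\end{proof}

The next lemma is the method of \cite[Theorem 2.3]{CC} followed by a
rounding argument; compare \cite[Lemma 2.4]{Yu}.

\begin{lem}\label{xi}
Suppose that $x$, $y\in R_a$ and $z\in R_b$ are algebraically independent,
and let $\xi=\xi(\bC[x,y,z])$. Then $\xi\geq\frac3{a+b+2}$. If
$a+b\leq5$, then $\xi\geq\frac12$.
\end{lem}

\begin{proof}
Let $F$ and $G$ be general members of the free moving parts of the pencils
$\langle x^a,y\rangle$ and $\langle x^b,z\rangle$ on $W$. Then $C$ is a
component of $F\cap G$, and $g(C)\geq2$. Put $\lambda=1+a+b$ and
$N=\lceil(n-\lambda)Q\rceil$ for $n\gg0$. Kawamata--Viehweg vanishing on
$W$ and on $F$ shows that
\[
H^0(W,K_W+F+G+N)\longrightarrow H^0(C,K_C+N|_C)
\]
is surjective. The system on $C$ is free. The space on the left embeds in
$H^0(nK_W)$, so its moving part has degree at most $n\xi$ on $C$. Hence
$\lfloor n\xi\rfloor\geq2+(n-\lambda)\xi$.

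Write $\xi=i/j$ in lowest terms and choose $n$ with $ni\equiv-1\pmod j$.
Then $\lfloor n\xi\rfloor=n\xi-1+\frac1j$, so $\lambda i+1\geq3j$. In
particular $(\lambda+1)i\geq3j$. If $\lambda\leq6$, then $6i+1\geq3j$, and
therefore $2i\geq j$.
\end{proof}

\begin{lem}\label{pencil}
Suppose that $P_n\geq3$ and that $|nK|$ is composed with a pencil. Then
$K^3\geq\frac14$, $\frac{16}{135}$, $\frac1{18}$ for $n=2$, $3$, $4$
respectively.
\end{lem}

\begin{proof}
Let $F$ be a general fiber of the induced fibration. Let $L$ be the
pullback to $F$ of the canonical divisor of its minimal model, and put
$\mu=\frac2n$. By \cite[(2.1) and Remark 2.4]{CC}, we have
$K^3\geq\mu(Q|_F)^2$, and $Q|_F-\frac\mu{1+\mu}L$ is pseudo-effective. So
$K^3\geq\mu^3/(1+\mu)^2$, which settles $n=2$ and $n=4$.

Let $n=3$. Since $p_g(F)>0$, the system $|2L|$ is free
\cite[Theorem 3.1]{Ci}, and a general member $C$ has $\deg K_C\geq6$.
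Apply \cite[Theorem 2.3]{CC} with $m_0=3$, $p\geq2$ and $\beta$ tending to
$\frac15$. It gives
$m\,Q\cdot C\geq6+\lceil(m-\frac{15}2)Q\cdot C\rceil$ whenever
$(m-\frac{15}2)Q\cdot C>1$. A large $m$ yields $Q\cdot C\geq\frac45$, and
then $m=9$ yields $Q\cdot C\geq\frac89$. Hence
$K^3\geq\frac23\cdot\frac15\cdot\frac89=\frac{16}{135}$.
\end{proof}

\section{\bf The case $P_2\geq2$}

From now on we assume
\begin{quote}
$(*)$\quad $p_g=1$, $h^1(\OO_X)=h^2(\OO_X)=0$ and $K^3<\frac19$.
\end{quote}

\begin{setup}{\bf Riemann--Roch.}
Put $\phi(s)=\frac12\{s\}(1-\{s\})$ and $l_j=\sum r\phi(jb/r)$, summing
over the basket. As $\chi(\OO_X)=0$, Reid's formula \cite{YPG} reads
\[
P_2=\tfrac12K^3+l_1,\qquad
P_{j+1}-P_j=\tfrac{j^2}2K^3+l_j\quad(j\geq2).
\]
Let $\sigma=\sum b$. We have $\phi(s)\geq\frac12s(1-s)$, with equality on
$[0,1]$. Therefore
\begin{gather}
K^3=2P_2-\sigma+\sum\frac{b^2}r\leq2P_2-\frac\sigma2,\qquad
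P_3=5P_2-\sigma,\label{RR1}\\
P_{j+1}-P_j\geq j^2P_2-\tbinom j2\sigma\qquad(j\geq2).\label{RR2}
\end{gather}
Since $\phi$ is even and subadditive, $l_j+l_{j+1}\geq l_1$. This gives the
familiar inequalities
\begin{equation}\label{RR3}
P_4\geq2P_2+6K^3,\qquad P_5\geq P_2+P_3+12K^3 .
\end{equation}
\end{setup}

\begin{setup}{\bf The Gorenstein property.}
By $(*)$, Kawamata--Viehweg vanishing and duality, $H^i(Z,nK)=0$ for
$i=1,2$ and all $n\in\bZ$. So $R$ is Cohen--Macaulay, with canonical module
$\omega_R\cong R(1)$; cf. \cite[\S5.1]{GW}. This lets us recognize double
covers. For a related recognition theorem, see \cite[Theorem 8.1]{CHJ}.
\end{setup}

\begin{lem}\label{double}
Let $B$ be a normal subring of dimension $4$ with $\omega_B\cong B(-c)$,
$c>0$. If $e(B)=2$ and $K^3=2\deg B$, then $R=B\oplus Bw$ with
$\deg w=c+1$ and $w^2\in B$.
\end{lem}

\begin{proof}
By Lemma \ref{sub}, $R$ is finite over $B$. So $R=B\oplus N$, where $N$ is
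the anti-invariant part for the covering involution. The generator of
$\omega_R\cong R(1)$ is an eigenvector, so the eigenspaces of $\omega_R$
are $B(1)$ and $N(1)$. The invariant part of
$\omega_R=\Hom_B(R,\omega_B)$ is $B(-c)$, which is not $B(1)$. Hence
$N\cong B(-c-1)$.
\end{proof}

\begin{setup}\label{first}{\bf The first three generators.}
Suppose $P_2\geq2$. If $P_2\geq3$, then $|2K|$ is not composed with a
pencil, by Lemma \ref{pencil}. Lemmas \ref{sub}(ii) and \ref{xi} then give
$K^3\geq\frac12\cdot\frac14$, contrary to $(*)$. So
$R_2=\langle x^2,y\rangle$.

By \eqref{RR1}, $\sigma\leq7$ and $P_3\geq3$. Since
$\frac{16}{135}>\frac19$, there is $z\in R_3$ such that $A=\bC[x,y,z]$ is
a polynomial ring. We have $\xi(A)\geq\frac12$, and so
$K^3\geq\frac1{12}$. If $f\in R_n\setminus A$ is algebraic over $A$, with
relation of degree $d$, then
\begin{equation}\label{alg}
K^3\geq\frac d{12n}\geq\frac{n+1}{12n}.
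\end{equation}
An element of $R_3\setminus A$ would give $K^3\geq\frac19$: by \eqref{alg}
if it is algebraic over $A$, and by Lemma \ref{sub}(i),(iii) if it is not.
Hence $P_3=3$ and $\sigma=7$.

By \eqref{RR3}, $P_4>4=\dim A_4$. Choose $t\in R_4\setminus A$ and put
$B=A[t]$. If $t$ is transcendental over $A$, then $\deg B=\frac1{24}$, and
$(*)$ forces $e(B)=2$. In that case let $f\in R_n\setminus B$ with
$5\leq n\leq7$, and let $d$ be the degree of the relation of $B[f]$. If
$e(B[f])=1$, then $K^3\geq\frac{n+11}{24n}\geq\frac3{28}$. If $e(B[f])=2$
and $d\geq n+2$, then $K^3\geq\frac{n+2}{12n}\geq\frac3{28}$. A relation
of degree $n+1$ says that $xf\in B$. Thus, for $t$ transcendental,
\begin{equation}\label{xf}
K^3<\tfrac3{28}\quad\Longrightarrow\quad xR_n\subset B\ \text{ for }\
5\leq n\leq7 .
\end{equation}

Suppose in addition that $K^3<\frac3{28}$ and $P_5>6=\dim B_5$. Then
\eqref{xf} provides $u\in R_5\setminus B$ with
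\begin{equation}\label{q6}
xu=q_6(y,z,t)\neq0 .
\end{equation}
This hypersurface is nonsingular in codimension one. So $B[u]$ is normal,
with $\deg B[u]=\frac1{20}$, $e(B[u])=2$ and canonical module $B[u](-9)$.
\end{setup}

\begin{prop}\label{P2}
If $P_2\geq2$ and $K^3\leq\frac1{10}$, then $Z$ is either
$X_{22}\subset\bP(1,2,3,4,11)$ or $X_{6,20}\subset\bP(1,2,3,4,5,10)$.
\end{prop}

\begin{proof}
Since $\frac5{48}>\frac1{10}$, the element $t$ is transcendental over $A$
by \eqref{alg}. If $K^3=\frac1{12}$, Lemma \ref{double} applies to $B$
with $c=10$ and gives $X_{22}$. If $K^3>\frac1{12}$, then $P_5>6$ by
\eqref{RR3}, so we have $u$ as in \eqref{q6}. Then
$K^3\geq2\deg B[u]=\frac1{10}$, and equality holds. Lemma \ref{double}
applies to $B[u]$ with $c=9$ and gives $X_{6,20}$.
\end{proof}

\begin{prop}\label{gap}
If $P_2\geq2$, then $K^3\notin(\frac1{10},\frac19)$.
\end{prop}

\begin{proof}
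Suppose otherwise. Since $P_2=2$ and $\sigma=7$, \eqref{RR1} gives
\[
\frac12-K^3=\sum\frac{b(r-2b)}{2r}\in\Bigl(\frac7{18},\frac25\Bigr).
\]
A summand equals $\frac12-\frac1r$ if $b=1$, and $\frac14-\frac1{4r}$ if
$r=2b+1$. It equals $\frac38$ for $(3,8)$, and is at least $\frac5{12}$ in
all other cases. No single summand lies in the interval, and each nonzero
one is at least $\frac16$. So there are exactly two nonzero summands, both
less than $\frac14$. Then $K^3=\frac1{4r_1}+\frac1{4r_2}$ with $r_1,r_2$
odd, and the basket is
\[
\{(1,2),(1,3),(5,11)\}\quad\text{or}\quad\{(1,3),(6,13)\}.
\]
For both, $(P_4,P_5,P_6,P_7)=(5,7,10,13)$ and
$K^3\leq\frac7{66}<\frac3{28}$. We show that $K^3>\frac7{66}$.
\medskip

\noindent{\bf Case 1. $t$ is transcendental over $A$.}
Take $u$ as in \eqref{q6}. The ring $B[u]$ has dimension $9$ in degree $6$
and dimension $12$ in degree $7$. So for $n=6,7$ there is
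$f_n\in R_n\setminus B[u]$. By \eqref{xf} we may assume
$xf_n=q_{n+1}(y,z,t)$, and $q_6$ does not divide $q_{n+1}$.

Put $h_n=q_6/\gcd(q_6,q_{n+1})$. The polar divisor of $f_n$ on $B[u]$ is
given by $x=h_n=0$. Lemma \ref{polar} yields
\[
K^3\geq2\Bigl(\frac1{20}+\frac{\deg h_n}{120n}\Bigr),
\]
which is at least $\frac3{28}$ if $\deg h_n\geq3$. So $h_6=h_7=y$ up to
scalars. Thus, again up to scalars, $q_6=gy$, $q_7=gz$ and
$q_8=g(t+cy^2)$, for a form $g(y,t)$ of degree $4$ and some $c\in\bC$.

With $\lambda=g/x$, the ring $R$ therefore contains the entries of
\[
\begin{pmatrix}x&y&z&t\\ \lambda x&\lambda y&\lambda z&\lambda t
\end{pmatrix},\quad\text{of degrees}\quad
\begin{pmatrix}1&2&3&4\\4&5&6&7\end{pmatrix}.
\]
Let $\Sigma$ be the coordinate ring of $2\times4$ matrices of rank at most
one, with these degrees. It is a Cohen--Macaulay domain of dimension $5$.
Its standard monomial degeneration gives
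\[
\deg\Sigma=\frac1{1\cdot4\cdot5\cdot6\cdot7}
+\frac1{1\cdot2\cdot5\cdot6\cdot7}
+\frac1{1\cdot2\cdot3\cdot6\cdot7}
+\frac1{1\cdot2\cdot3\cdot4\cdot7}=\frac{17}{1260}.
\]
Cut $\Sigma$ by the equation of degree $4$ which sets the lower left entry
equal to $g$. The quotient is Cohen--Macaulay of dimension $4$. It is
integral where $x\neq0$, and its locus $x=0$ has dimension $3$. So it is a
domain, and it embeds in $R$. Hence
$K^3\geq2\cdot4\cdot\frac{17}{1260}=\frac{34}{315}>\frac7{66}$.
\medskip

\noindent{\bf Case 2. $t$ is algebraic over $A$.}
By \eqref{alg} the relation has degree $5$, and we may take it to be
$xt=yz$. So $B$ is normal, $\deg B=\frac5{24}$, and $B_5=A_5$ has
dimension $5$.

Suppose that some $u\in R_5\setminus A$ is algebraic over $A$. By
\eqref{alg} its relation has degree $6$, so $xu\in A$. Then $u$ has a pole
along a height one prime $\fp$ of $B$. Two of $x,y,z,t$ remain
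algebraically independent in $B/\fp$, so $\deg(B/\fp)\geq\frac1{12}$.
Lemmas \ref{sub}(ii) and \ref{polar} give
$K^3\geq\frac12(\frac5{24}+\frac1{60})=\frac9{80}>\frac7{66}$.

Thus we may assume that $R_5=A_5\oplus\langle u,u'\rangle$, where every
nonzero element of $\langle u,u'\rangle$ is transcendental over $A$. If
$d$ is the degree of the relation of $A[u,u']$, then
$\deg A[u,u']=\frac d{150}$. As $\frac{16}{150}>\frac7{66}$, Lemma
\ref{sub} gives $e(A[u,u'])\geq2$ and $d\leq7$. The relation is then linear
in $u,u'$, and their coefficients in $A_{d-5}$ are linearly independent.
So $d=7$, and after a change of basis
\[
x^2u'=yu+g,\qquad g\in A_7 .
\]
The ring $B[u]$ is normal of degree $\frac1{24}$, with a rational function
field. On it, $u'$ has a double pole along $(x,z)$ and a pole along
$(x,y)$. Hence
\[
K^3\geq2\Bigl(\frac1{24}+\frac15\Bigl(\frac2{40}+\frac1{60}\Bigr)\Bigr)
=\frac{11}{100}>\frac7{66}.\qedhere
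\]
\end{proof}

\section{\bf Curves through the non-Gorenstein points}

In this section we assume $(*)$ and $P_2=1$, and that the basket is one of
\[
\mathcal B_r=\{2\times(1,2),(1,r)\}\quad(r\geq10),\qquad
\mathcal B'=\{(1,4),(2,5)\}.
\]
Then $K^3=\frac1r$ or $\frac1{20}$ respectively, and
$R_3=\langle x^3,y\rangle$. Put $D=\dv(x)$ on $Z$.

\begin{setup}\label{local}{\bf Local coordinates and integrality.}
By the classification of terminal singularities \cite{YPG}, each member of
index $>2$ in these baskets is an actual cyclic quotient point of $X$. Near
such a point, a section of $nK$ is a semi-invariant function on the cover
$\bC^3$. We call $n$, taken modulo the index, its {\it local degree}. The
coordinates $\zeta_1,\zeta_2,\zeta_3$ have local degrees $1,-1,-1$ at a
point $(1,r)$, and $2,3,4$ at a point $(2,5)$.

If $mK_X$ is Cartier along a fiber of $\psi$, then $mK_Z$ is Cartier at
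its image, by the base point free theorem. Since $X$ has isolated
singularities, $L\cdot K\cdot G\in\bZ$ whenever $L$ is Cartier and $G$ is a
Weil divisor. In particular, if $mK$ is Cartier and $mK^3=1$, then $D$ is a
prime divisor, as noted in \cite[\S2.4]{BDY}.
\end{setup}

\begin{setup}{\bf Orders along a curve.}
The following numbers are similar to Mori's local invariants of extremal
neighborhoods \cite{Mori}. Let $\Gamma$ be an integral curve on $X$ or on
$Z$, with normalization $\nu:\widetilde\Gamma\to\Gamma$. Let
$p\in\widetilde\Gamma$ lie over a point of index $m$. The order at $p$ of
a local section $s$ of $nK$ is $\frac1m\operatorname{ord}_p(s^m)$. Let
$o_p(n)$ be the least such order. It lies in $\frac1m\bZ_{\geq0}$, and it
vanishes exactly when $m\mid n$. For a point $P$, let $o_P(\Gamma,n)$ be
the sum of the $o_p(n)$ over $p\in\nu^{-1}(P)$.

The line bundle $\mathcal L_n=\nu^*\OO(nK)/\text{torsion}$ satisfies
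\begin{equation}\label{degL}
\deg\mathcal L_n=nK\cdot\Gamma-\sum_Po_P(\Gamma,n)\in\bZ .
\end{equation}
Let $\OO_\Gamma(n)$ be the image of $\OO(nK)$ in $\nu_*\mathcal L_n$. It
has finite colength, so $H^1(\OO_\Gamma(n))$ surjects onto
$H^1(\mathcal L_n)$. Therefore
\begin{equation}\label{key}
H^1(\OO_\Gamma(n))=0\quad\Longrightarrow\quad
\sum_Po_P(\Gamma,n)\leq1+nK\cdot\Gamma .
\end{equation}

Suppose that $x$ and $y$ vanish on no common divisor of $Z$. Then
$U=R/(x,y)$ is Gorenstein of dimension $2$, with $\omega_U\cong U(5)$. By
local duality, $H^1(\widetilde{U(n)})$ is dual to $U_{5-n}$. So every
component $\Gamma$ of $T=\Proj U$ satisfies
\begin{equation}\label{van}
U_{5-n}=0\quad\Longrightarrow\quad H^1(\OO_\Gamma(n))=0 .
\end{equation}
\end{setup}

\begin{lem}\label{iso}
The morphism $\psi$ is an isomorphism near every point $P\in X$ of index
$>2$.
\end{lem}

\begin{proof}
We use Kawakita's theorem \cite[Theorem 1.1]{Kaw} and the classification of
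baskets in its proof. They say that if a non-Gorenstein point of $Z$ is the
center of a divisor of discrepancy zero, then its index is at most $6$, and
the indices in the basket of $X$ include one of the lists $(2,2,2,2)$,
$(3,3,3)$, $(2,4,4)$, $(5,5)$, $(2,3,6)$. So the fiber of $\psi$ through
$P$ has dimension at most one.

Suppose that it contains a curve $\Gamma\ni P$. We have
$R^1\psi_*\OO(nK)=0$, and $R^2\psi_*$ vanishes at $\psi(P)$. Hence
$H^1(\OO_\Gamma(n))=0$ for all $n$. So $\Gamma$ is smooth, and
$o_P(\Gamma,n)\leq1$ for all $n$ by \eqref{key}.

For $\mathcal B_r$, \eqref{degL} gives $o_P(\Gamma,n)\in\frac12\bZ$. So
each $\zeta_i$ has order at least $\frac12$. Functions of local degree $3$
have multiplicity at least $3$, whence $o_P(\Gamma,3)\geq\frac32$.

For $\mathcal B'$, \eqref{degL} gives $o_P(\Gamma,n)\in\bZ$. So each
$\zeta_i$ has order at least $1$. Some nonzero residue $n$ is not the local
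degree of a coordinate, and then $o_P(\Gamma,n)\geq2$. Both cases are
contradictory.
\end{proof}

\begin{thm}\label{22r}
The basket $\mathcal B_r$ does not occur for $r\geq10$.
\end{thm}

\begin{proof}
We work on $Z$. Let $P$ be the point of index $r$; all other points have
index at most $2$. We claim that, for odd $n$ and any curve
$\Gamma\subset Z$,
\begin{equation}\label{lin}
H^1(\OO_\Gamma(n))=0\quad\Longrightarrow\quad
o_P(\Gamma,n)\leq(r+n)K\cdot\Gamma .
\end{equation}
If $rK\cdot\Gamma\geq1$, this follows from \eqref{key}. Otherwise
$rK\cdot\Gamma=\frac12$, so $\Gamma$ contains a point of index $2$. That
point contributes at least $\frac12$ to the sum in \eqref{key}, and
\eqref{lin} follows again.
\medskip

\noindent{\bf Case 1. $x$ and $y$ vanish on no common divisor.}
Write the cycle of $T$ as $\sum m_i\Gamma_i$, so that
$\sum m_iK\cdot\Gamma_i=\frac3r$. Since $U_2=0$, \eqref{van} and
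\eqref{lin} apply with $n=3$. Let $g$ be a general local section of $3K$ at
$P$. The local intersection number on the cover $\bC^3$ satisfies
\[
(x,y,g)_0=r\sum m_i\,o_P(\Gamma_i,3)\leq3(r+3).
\]
Give $\zeta_1,\zeta_2,\zeta_3$ the weights $r-1,1,1$. A monomial of local
degree $n$, with $0<n<r$, has weight congruent to $-n$ modulo $r$, hence at
least $r-n$. Therefore
\[
(x,y,g)_0\geq\frac{(r-1)(r-3)(r-3)}{r-1}=(r-3)^2 .
\]
The two inequalities give $r\leq9$.
\medskip

\noindent{\bf Case 2. $y$ vanishes on a component $D_1$ of $D$.}
Since $y\notin xR_2$, we have $\dv(y)\not\geq D$. Also $2rK^2\cdot D=2$.
So $D=D_1+D_2$, where $D_2$ is a prime divisor, possibly equal to $D_1$,
and $K^2\cdot D_i=\frac1{2r}$. The effective divisor $G=\dv(y)-D_1$ does
not contain $D_2$.

Let $k$ be the local degree of an equation of $D_i$ at $P$, and let $D_i'$
be the strict transform of $D_i$ on $X$. Then $2(D_i'-kK)$ is Cartier, by
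\cite[Corollary 5.2]{Kawamata}. Intersecting with $K^2$ gives
$2k\equiv1\pmod r$. So $r$ is odd. The equations of $D_2$ and $G$ have
local degrees $\frac{r+1}2$ and $\frac{r+5}2$. Their multiplicities on
$\bC^3$ are therefore at least $\frac{r-1}2$ and $\frac{r-5}2$.

Next we show that $H^1(\OO_\Gamma(5))=0$ for every curve
$\Gamma\subset D_2\cap G$. The sheaf $\OO_\Gamma(5)$ is a quotient of the
sheaf $\mathcal C$, supported on $D_2\cap G$, in the exact sequence
\begin{multline*}
0\to\OO(5K-D_2-G)\to\OO(5K-D_2)\oplus\OO(5K-G)\\
\to\OO(5K)\to\mathcal C\to0 .
\end{multline*}
The first three divisors are linearly equivalent to $K+2D_1$, $4K+D_1$ and
$2K+D_1$. We have $H^1(5K)=0$ and $H^3(K+2D_1)=H^0(-2D_1)^*=0$. So it is
enough to prove $H^2(mK+D_1)=0$ for $m\geq2$. The natural map
\[
\omega_{D_1}\otimes\OO((m-1)K)\longrightarrow\OO(mK+D_1)/\OO(mK)
\]
is an isomorphism outside a finite set. If $H^2$ of these sheaves were
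nonzero, duality on $D_1$ would give a nonzero map
$\omega_{D_1}\otimes\OO((m-1)K)\to\omega_{D_1}$. This would be a nonzero
section of $-(m-1)K$ on the normalization of $D_1$ minus a finite set,
which is impossible as $K$ is ample. Since $H^2(mK)=0$, the vanishing
follows.

Let $\Gamma_i$ be the components of $D_2\cap G$ through $P$, with
intersection multiplicities $m_i$. If $D_1\neq D_2$, then
$\sum m_iK\cdot\Gamma_i\leq K\cdot\dv(y)\cdot D_2=\frac3{2r}$. If
$D_1=D_2$, then $G\sim_\bQ\frac52K$ and the same bound holds. A local
section of $5K$ has multiplicity at least $5$. We compute the local
intersection number as in Case 1, using \eqref{lin} with $n=5$:
\[
\frac{r-1}2\cdot\frac{r-5}2\cdot5\leq r\sum m_i\,o_P(\Gamma_i,5)
\leq\frac{3(r+5)}2 .
\]
This is false for $r\geq11$.
\end{proof}

The same method determines the canonical ring for the other basket.

\begin{thm}\label{21}
If the basket is $\mathcal B'$, then $Z$ is a hypersurface of degree $21$
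in $\bP(1,3,4,5,7)$.
\end{thm}

\begin{proof}
By Riemann--Roch, $R$ has the Hilbert series of $X_{21}$. By \ref{local},
$D$ is prime, so $x$ and $y$ vanish on no common divisor. The Hilbert
series of $U$ is
\[
\frac{1-\tau^{21}}{(1-\tau^4)(1-\tau^5)(1-\tau^7)}
=1+\tau^4+\tau^5+\tau^7+\tau^8+\tau^9+\tau^{10}+\cdots .
\]
Choose $z,t,u\in R$ whose classes span $U_4$, $U_5$, $U_7$. Let
$P,P'\in Z$ be the points of index $4$ and $5$.
\medskip

\noindent{\bf Step 1.} {\it If $\Gamma$ is a component of $T$ with
$K\cdot\Gamma=\frac1{20}$, then
$H^1(\OO_\Gamma)=H^1(\OO_\Gamma(1))=0$.}

By \eqref{degL}, $o_P(\Gamma,n)\equiv\frac n4$ and
$o_{P'}(\Gamma,n)\equiv-\frac n5$ modulo $\bZ$. Since $U_6=U_3=0$,
\eqref{key} applies for $n=-1$ and $n=2$. It forces
\[
o_P(\Gamma,-1)=\tfrac34,\qquad o_{P'}(\Gamma,-1)=\tfrac15,\qquad
o_P(\Gamma,2)=\tfrac12 .
\]
So $\deg\mathcal L_{-1}=-1$. As $H^1(\OO_\Gamma(-1))=0$, we get
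$\widetilde\Gamma\cong\bP^1$ and $\OO_\Gamma(-1)=\nu_*\mathcal L_{-1}$.
Hence $\Gamma$ is smooth wherever $K$ is Cartier.

At $P'$ there is a single branch, and some local section $s$ of $-K$ has
order $\frac15$. Then $s^5$ is a local parameter on $\Gamma$, and $s^4$
shows that $o_{P'}(\Gamma,1)=\frac45$.

At $P$, every branch contributes at least $\frac12$ to $o_P(\Gamma,2)$,
because no coordinate has local degree $2$. So there is a single branch.
On it $\zeta_2$ and $\zeta_3$ have order at least $\frac34$, and hence
$\zeta_1$ has order $\frac14$. Then $\zeta_1^4$ is a local parameter, and
$o_P(\Gamma,1)=\frac14$.

Thus $\Gamma\cong\bP^1$ and $\OO_\Gamma(1)$ has degree $-1$. This proves
Step 1.
\medskip

\noindent{\bf Step 2.} {\it The products $z^2$, $zt$, $t^2$ are nonzero in
$U$.}

Let $\fp_i$ be the minimal primes of $U$, and $\Gamma_i$ the corresponding
curves. For homogeneous $0\neq f\in U$, put
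\[
\ell(f)=\sum_i20(K\cdot\Gamma_i)\operatorname{length}(Uf)_{\fp_i}.
\]
This is a positive integer, as $U$ has no embedded primes, and $\ell(1)=3$.
Suppose that $fg=0$ with $f,g\in\{z,t\}$. Then $\ell(f)+\ell(g)\leq3$, so
we may assume $\ell(f)=1$. The annihilator of $f$ is then a single $\fp_i$,
with $K\cdot\Gamma_i=\frac1{20}$. So $f$ is a nonzero element of
$\Hom(U/\fp_i,\omega_U)$ of degree $\deg f-5$. By local duality,
$H^1(\OO_{\Gamma_i}(5-\deg f))\neq0$. This contradicts Step 1.
\medskip

\noindent{\bf Step 3.} {\it Conclusion.}

By Step 2, the monomials in $x,y,z,t,u$ span $R_n$ for $n\leq10$. Their
number is $P_n$, so there is no relation of degree at most $10$.

Since $P_4=3$ and $K^3<\frac1{18}$, Lemma \ref{pencil} shows that
$A=\bC[x,y,z]$ is a polynomial ring. By Lemma \ref{xi},
$\xi(A)\geq\frac13$. If $t$ were algebraic over $A$, we would have
$K^3\geq\frac13\cdot\frac{11}{60}>\frac1{20}$. So $B=A[t,u]$ has dimension
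$4$, and its relation has degree $d\geq11$. Lemma \ref{sub}(i) gives
$e(B)d\leq21$. Hence $e(B)=1$, and $d=21$ by Lemma \ref{sub}(iii). Now $B$
and $R$ have the same Hilbert series, so $R=B$.
\end{proof}

\section{\bf The case $P_2=1$}

Assume $(*)$ and $P_2=1$. By \eqref{RR1}, $\sigma\leq3$, and $\sigma\leq1$
would give $K^3\geq1$. Two cases remain.

\begin{setup}\label{s2}{\bf The case $\sigma=2$.}
By \eqref{RR1} and \eqref{RR2}, $P_3=3$ and $P_5\geq10$. By Lemma
\ref{pencil}, the image of $|3K|$ is a surface.

Suppose that the image of $|5K|$ is also a surface. Its degree is at least
$P_5-2\geq8$, so $B=\bC[x,R_5]$ has $\deg B\geq\frac8{25}$. Lemma \ref{xi},
with $a=b=3$, gives $\xi(B)\geq\frac38$. Hence
$K^3\geq\frac3{25}>\frac19$.

Otherwise the free moving part $M$ of $|5K_W|$ is big. Two general members
of $|M|$ meet in a smooth irreducible curve $C$, and
$h^0(M|_C)\geq P_5-2\geq8$. The divisor $M|_C$ is special, because
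$K_C=(K_W+2M)|_C$. Clifford's theorem gives $M^3\geq14$, so
$K^3\geq\frac{14}{125}>\frac19$.

Thus $\sigma=2$ does not occur.
\end{setup}

\begin{setup}\label{s3}{\bf The case $\sigma=3$.}
Here $K^3=\sum b^2/r-1>0$. The solutions, already listed in
\cite[\S4]{CC}, are as follows.
\begin{itemize}
\item $\{2\times(1,2),(1,r)\}$, with $K^3=\frac1r$.
\item $\{(1,2),(1,3),(1,r)\}$ for $r=3,4,5$, with
$K^3=\frac16,\frac1{12},\frac1{30}$.
\item $\{(1,r),(2,5)\}$ for $r=2,3,4$, with
$K^3=\frac3{10},\frac2{15},\frac1{20}$.
\item $\{(1,2),(2,7)\}$, $\{(3,7)\}$ and $\{(3,8)\}$, with
$K^3=\frac1{14},\frac27,\frac18$.
\end{itemize}
By $(*)$ and Theorem \ref{22r}, only lines 1--4 of the table remain.
\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{main}.}
\begin{proof}
By \cite{MC} and \cite{Jiang}, $p_g\leq1$ and $q=0$. Then
$\chi(\OO_X)=1+h^2(\OO_X)-p_g\leq0$ gives $(*)$.

If $P_2\geq2$, Propositions \ref{P2} and \ref{gap} show that $Z$ is a
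complete intersection as in line 5 or line 6. Its basket is that of the
general member, since the plurigenera determine the basket \cite{IF2}.

If $P_2=1$, then by \ref{s2} and \ref{s3} the basket is one of those in
lines 1--4, and Riemann--Roch determines all the plurigenera. This proves
(i) and (ii).

Statement (iii) for line 2 is Theorem \ref{21}. For line 1 it is
\cite[Theorem 1.2]{BDY}, and we add a short proof. By \ref{local}, $R/(x)$
is a domain. It has nonzero elements $y,z,t$ of degrees $3,4,5$, which we
lift to $R$. As in Step 3 of Theorem \ref{21}, $A=\bC[x,y,z]$ is a
polynomial ring with $\xi(A)\geq\frac13$. An irreducible relation for $t$
over $A$ would have at least two terms modulo $x$, hence degree at least
$8$. It would give $K^3\geq\frac13\cdot\frac8{60}>\frac1{30}$. So $A[t]$ is
a polynomial ring of degree $\frac1{60}$, and $e(A[t])=2$. Lemma
\ref{double}, with $c=13$, finishes the proof.
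\end{proof}
\end{setup}

Two points are not settled here. In lines 3 and 4 we have determined the
Hilbert series of $R$, but not its generators and relations. Also, the
sixth smallest volume is only known to lie in $[\frac19,\frac2{15}]$; the
upper bound comes from $X_{16}\subset\bP(1,2,3,4,5)$.

\begin{question}
Is there a 3-fold of general type with $\chi(\OO)\leq0$ and
$\frac19\leq K^3<\frac2{15}$?
\end{question}

\end{document}
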